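\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\gal{\mathfrak{g}}
\newcommand\hal{\mathfrak{h}}
\newcommand\aal{\mathfrak{a}}
\newcommand\pal{\mathfrak{p}}
\newcommand\qal{\mathfrak{q}}
\newcommand\ral{\mathfrak{r}}
\newcommand\mal{\mathfrak{m}}
\newcommand\ual{\mathfrak{u}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cU{\mathcal{U}}
\newcommand\Mo{\mathbf{M}_{\mathrm o}}
\newcommand\rH{\mathrm{H}}
\newcommand\SL{\mathrm{SL}}
\newcommand\mumax{\mu_{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
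\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Finite generation and quantization of cohomology]
{Uniform finite generation and quantization of cohomology in complex Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B56, 17B66, 14M17, 14L24}

\begin{document}
\begin{abstract}
Let $\gal$ be a finite-dimensional complex Lie algebra acting transitively
with isotropy subalgebra $\hal$. Let $\Lambda$ be the semigroup of cohomology
classes whose first-order operators preserve a non-zero, finite-dimensional
space of functions. Milson and Richter conjectured that $\Lambda$ is finitely
generated when $\gal$ is semisimple.

This article proves the conjecture for every $\gal$, and uniformly in $\hal$:
the number of generators and the dimensions of their invariant subspaces can
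be bounded in terms of $\gal$ alone. Conversely, every finitely generated
subsemigroup of $\CC^m$ containing $0$ occurs as a $\Lambda$. A necessary and
sufficient condition for the discreteness of $\Lambda$, that is, for
quantization of cohomology, is given in terms of the maximal parabolic
subalgebras that contain $\hal$.

The uniform statement rests on a dimension bound for induced representations.
The same bound shows that induction from an epimorphic subgroup of a
connected complex linear algebraic group preserves finite dimensionality.
\end{abstract}
\maketitle

\section{Introduction}
A transitive Lie algebra $\gal$ of vector fields can be turned into a Lie
algebra of first-order differential operators by adding a multiplication
operator to each field. Up to gauge transformations, the ways of doing so form
a cohomology space $\rH^1$. The theory of quasi-exactly solvable spectral
problems singles out the subset $\Lambda\subset\rH^1$ of classes whose
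operators preserve a non-zero, finite-dimensional space of functions. For
$\fsl_2$ acting on the projective line, $\rH^1=\CC$ and
$\Lambda=\NN=\{0,1,2,\ldots\}$.

Gonz\'alez-L\'opez, Kamran, and Olver \cite{GKO} found that $\Lambda$ is
discrete for all transitive actions in two variables, and called this
quantization of cohomology. A partial classification in three variables is
given in \cite{FB}. Milson and Richter \cite{MR} showed that quantization can
fail in higher dimensions. For semisimple $\gal$ they proved that the
\emph{group} generated by $\Lambda$ is finitely generated, and they gave two
conditions on the isotropy subalgebra $\hal$ that make this group discrete.
They also conjectured that $\Lambda$ is finitely generated as a
\emph{semigroup}, and raised the problem of describing its primitive elements.

The same semigroup occurs in the theory of algebraic homogeneous spaces $G/H$,
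as the set of weights of $H$-eigenvectors in $\CC[G]$. It is finitely
generated whenever the algebra spanned by these eigenvectors is finitely
generated, and Arzhantsev \cite[\S\S1, 3]{Arz} describes it under that
hypothesis. The hypothesis can fail, because of the counter-examples to
Hilbert's fourteenth problem \cite[\S2]{Arz}. Cones of such weights also
appear in the work of Bien and Borel \cite{BB} and of Weiss \cite{Weiss} on
epimorphic subgroups, which are the subgroups with $\CC[G]^H=\CC$.

This article has three aims. The first and principal one is a uniform version
of the conjecture, valid for arbitrary $\gal$ (Theorem \ref{thm:main}). There
is a single finite-dimensional $\gal$-module whose eigenvectors furnish
generators of $\Lambda$ for all $\hal$ at once. In particular, all primitive
elements are found in this module. Finite generation is the only general
constraint on the semigroup $\Lambda$ (Theorem \ref{thm:converse}). The second
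aim is to replace the sufficient conditions of \cite{MR} by a condition that
is necessary and sufficient, again for arbitrary $\gal$ (Theorem
\ref{thm:criterion}). The third is to decide, for semisimple $\gal$, when the
sum of all finite-dimensional invariant subspaces is itself finite-dimensional
(Corollary \ref{cor:dichotomy}). This comes down to showing that induction
from an epimorphic subgroup preserves finite dimensionality (Theorem
\ref{thm:epi}). That property was studied in \cite{BB,BBK}; see also
\cite[\S23]{Gr}. To the author's knowledge it had been established only under
further hypotheses, such as the existence of a completion of $G/H$ with
boundary of codimension at least two. Such a completion need not exist
\cite[\S2]{Arz}. (The papers \cite{BB,BBK,Weiss} could not be consulted in the
original, and the account of them given here relies on \cite{Arz,Brion} and on
recollection.)

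Two borrowed ideas underlie the proofs. One is the instability theory of
Bogomolov \cite{Bog} and Kempf \cite{Kempf}, in the form used by Ramanan and
Ramanathan \cite{RR}. It determines the cone spanned by $\Lambda$, and it
yields finite generation for each individual $\hal$ by an argument short
enough that specialists may know it. The other is to compare the degree of a
space of sections with the degrees of its jets at a point, as in Bost's slope
method \cite{Bost}. Applied to modules over the isotropy group, this gives the
dimension bound (Theorem \ref{thm:bound}) on which the first and third results
depend.

Section \ref{sec:qcoho} sets up the problem and translates it into the
language of algebraic groups. Section \ref{sec:parabolic} describes the cone
spanned by $\Lambda$, and Section \ref{sec:induced} proves the dimension bound.
Section \ref{sec:examples} shows which semigroups occur. Section
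\ref{sec:general} proves uniform finite generation and the criterion for
quantization.

\section{Quantization of cohomology}
\label{sec:qcoho}
Let $\gal$ be a finite-dimensional complex Lie algebra and $\hal$ any
subalgebra. It is not assumed that $\hal$ generates a closed subgroup. On a
Lie group with Lie algebra $\gal$, write $a^{\mathrm L}$ and $a^{\mathrm R}$
for the left- and right-invariant fields defined by $a\in\gal$. Choose a
neighborhood $\cU=\Delta\times\Mo$ of the identity, a product of two
polydiscs, whose slices $\Delta\times\{x\}$ are the leaves of the fields
$b^{\mathrm R}$, $b\in\hal$. The fields $a^{\mathrm L}$ project to fields
$a^\pi$ on $\Mo$. This action is transitive, with isotropy $\hal$ at the image
$\mathrm o$ of the identity. Let $\cO$ be the algebra of holomorphic functions
on $\Mo$.

A class in $\rH^1(\gal;\cO/\CC)$ is represented by a linear map
$\eta:\gal\to\cO$ such that the operators $D(a)=a^\pi+\eta(a)$ satisfy
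\begin{equation}
\label{eq:closure}
[D(a),D(b)]-D([a,b])\in\CC,\qquad a,b\in\gal .
\end{equation}
The cocycles with coefficients in $\cO$ are those for which these constants
vanish.

\begin{definition}
Let $\Lambda\subset\rH^1(\gal;\cO/\CC)$ be the set of classes for which the
operators $D(a)$ preserve a non-zero, finite-dimensional subspace of $\cO$.
\emph{Quantization of cohomology} holds if every point of $\Lambda$ is
isolated in $\Lambda$.
\end{definition}

For a finite-dimensional $\gal$-module $W$ and a character
$\chi\in\rH^1(\hal;\CC)$, put
$W^\chi=\{w\in W: bw=\chi(b)w\text{ for all }b\in\hal\}$. Let $W^*$ denote the
contragredient module.

\begin{proposition}[{\cite[Propositions 3.1--3.3]{MR}}]
\label{prop:frobenius}
The rule $\chi(b)=-\eta(b)(\mathrm o)$ defines an isomorphism
$\rH^1(\gal;\cO)\cong\rH^1(\hal;\CC)$. If $\cO_\chi$ denotes $\cO$ with the
action of the corresponding operators $D(a)$, then
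$\Hom_\gal(W^*,\cO_\chi)\cong W^\chi$.
\end{proposition}
\begin{proof}
The argument is recalled to fix signs and to show that it is local. A cocycle
defines a closed $1$-form on $\cU$, so $\eta(a)=a^{\mathrm L}\sigma$ for some
function $\sigma$. For $b\in\hal$ the function $b^{\mathrm R}\sigma$ is killed
by all $a^{\mathrm L}$, and so equals the constant $-\chi(b)$. Thus $\sigma$
descends to $\Mo$ exactly when $\chi=0$. Every character arises, since
$b^{\mathrm R}\sigma=-\chi(b)$ can be integrated along the slices.
Multiplication by $e^\sigma$ identifies $\cO_\chi$ with the space of functions
on $\cU$ that satisfy $b^{\mathrm R}f=-\chi(b)f$. Finally, the $\gal$-maps
from $W^*$ to functions on $\cU$ are the maps $\alpha\mapsto\alpha(g^{-1}w)$
with $w\in W$, and such a map lands in this space exactly when $w\in W^\chi$.
\end{proof}

The exact sequence
\[
\rH^1(\gal;\CC)\to\rH^1(\gal;\cO)\to\rH^1(\gal;\cO/\CC)\to\rH^2(\gal;\CC)
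\]
shows that $\rH^1(\gal;\cO/\CC)$ is finite-dimensional. It also shows that two
characters of $\hal$ have the same image in this space exactly when they agree
on $\hal\cap[\gal,\gal]$.

The following notation will be used throughout. Algebraic groups are linear and
complex. Their modules are rational and, with the possible exception of
coordinate rings and induced modules, finite-dimensional. The character group
$X(H)$ of $H$ is written additively, and $\CC_\chi$ is the one-dimensional
module with character $\chi$. If $H$ is connected, then $X(H)$ embeds in
$(\Lie H)^*$, and also in the character lattice of a maximal torus of $H$. For
$H\subset G$ and a $G$-module $W$, let $S(H,W)\subset X(H)$ be the set of
weights of $H$-stable lines in $W$. It has at most $\dim W$ elements, and
depends only on which irreducible modules occur in $W$. Put
\[
S(H)=\bigcup_W S(H,W).
\]
Tensor products make $S(H)$ a semigroup. The set of finite sums of elements of
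a set $A$, including the empty sum, is denoted by $\NN A$.

Let $\ral$ be the radical of $\gal$, and let $G$ be the simply connected
semisimple group with Lie algebra $\gal/\ral$. Let $H$ be the smallest
algebraic subgroup of $G$ whose Lie algebra contains the image of $\hal$; it is
connected. Differentiating characters and applying Proposition
\ref{prop:frobenius}, one obtains a homomorphism
\[
\rho:X(H)\to\rH^1(\hal;\CC)\to\rH^1(\gal;\cO/\CC).
\]
The next statement extends \cite[Theorem 3.4]{MR} to coefficients in $\cO/\CC$.

\begin{proposition}
\label{prop:reduction}
One has $\Lambda=\rho(S(H))$. Each class in $\rho(S(H,W))$ admits a non-zero
invariant subspace of dimension at most $\dim W$.
\end{proposition}
\begin{proof}
The second assertion, and with it the inclusion $\rho(S(H))\subset\Lambda$,
follows from Proposition \ref{prop:frobenius}. Conversely, take a class in
$\Lambda$ and a minimal non-zero, finite-dimensional invariant subspace $U$.
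Adding constants to the $\eta(a)$ does not change the class, so one may assume
that every $D(a)$ is traceless on $U$. Taking traces shows that the constants
in \eqref{eq:closure} vanish. Hence $U$ is an irreducible submodule of some
$\cO_\chi$. The radical acts on an irreducible module by scalars, which here
must be zero. Thus $W=U^*$ is a $G$-module, and $W^\chi\neq0$. The stabilizer
of a line in $W^\chi$ is algebraic, and so contains $H$. Therefore $\chi$ comes
from an element of $S(H,W)$.
\end{proof}

\section{Parabolic characters}
\label{sec:parabolic}
From now on $G$ is a simply connected semisimple group and, unless stated
otherwise, $H$ is a connected algebraic subgroup. In statements about
$\Lambda$, they are the groups attached to $(\gal,\hal)$ above.

A maximal proper parabolic subgroup $P\subset G$ is the stabilizer of a highest
weight line in a fundamental module. Let $\varpi_P\in X(P)$ be the weight of
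that line, and put
\[
\Pi(H)=\{\varpi_P|_H : P\supset H\}\subset S(H).
\]
Infinitely many $P$ may contain $H$, but $\Pi(H)$ is finite, because its
elements occur in the fundamental modules.

Some instability theory is needed. For a non-zero vector $v$ in a $G$-module
and a non-trivial one-parameter subgroup $\tau$, let $m(v,\tau)$ be the least
$\tau$-weight occurring in $v$. Let $\|\tau\|$ be the length given by the
Killing form. Let $P(\tau)$ be the parabolic subgroup whose Lie algebra is the
sum of the non-negative weight spaces of $\tau$.

\begin{theorem}[Kempf {\cite[Theorems 2.2, 3.4, Corollary 3.5]{Kempf}}]
\label{thm:kempf}
Suppose that $0\in\overline{Gv}$. Then $m(v,\tau)/\|\tau\|$ attains a positive
maximum, and $P(\tau)$ is the same group $P(v)$ for all maximizing $\tau$.
Every maximal torus of $P(v)$ contains a maximizing $\tau$, and $P(v)$ contains
the stabilizer of the line $\CC v$.
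\end{theorem}

\noindent
The last clause holds because $P(gv)=gP(v)g^{-1}$, because $P(v)$ depends only
on $\CC v$, and because parabolic subgroups are self-normalizing. The following
consequence is a version of the argument of \cite{Bog,RR}.

\begin{proposition}
\label{prop:cone}
Every $\chi\in S(H)$ is a linear combination of elements of $\Pi(H)$ with
non-negative rational coefficients.
\end{proposition}
\begin{proof}
Assume $\chi\ne0$, and let $v$ be an eigenvector of weight $\chi$. Since $H$ is
connected, $Hv=\CC^*v$, and Theorem \ref{thm:kempf} applies. Choose maximal
tori $T_H\subset T$ of $H$ and $P(v)$, and a maximizing $\tau$ in $T$. Identify
$X(T)\otimes\RR$ with its dual by the Killing form.

Let $\beta$ be the point nearest the origin in the convex hull of the
$T$-weights occurring in $v$. It is rational, and it is non-zero because
$m(v,\tau)>0$. One has $m(v,\beta)=\|\beta\|^2$ and
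$m(v,\tau)\le(\beta,\tau)$. By the Cauchy--Schwarz inequality, $\tau$ is a
positive multiple of $\beta$. The roots of $P(v)$ are therefore the $\alpha$
with $(\alpha,\beta)\geq0$. It follows that $\beta$ is a positive rational
combination of the weights $\varpi_P$, where $P$ runs over the maximal
parabolic subgroups containing $P(v)$. All of these contain $H$. Every
$T$-weight occurring in $v$ restricts to $\chi$ on $T_H$, and hence so does the
convex combination $\beta$.
\end{proof}

\begin{corollary}
\label{cor:fg}
The semigroups $S(H)$ and $\Lambda$ are finitely generated. There is an integer
$N\geq1$ such that $N\cdot S(H)\subset\NN\Pi(H)$.
\end{corollary}
\begin{proof}
Let $\bar S$ be the set of points of $X(H)$ in the cone spanned by $\Pi(H)$.
Taking integer parts of coefficients shows that $\bar S$ is a finite union of
translates of $\NN\Pi(H)$. So the semigroup algebra $\CC[\bar S]$ is a finite
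module over the Noetherian ring $\CC[\NN\Pi(H)]$. Its submodule $\CC[S(H)]$ is
then generated by finitely many elements of $S(H)$. These and $\Pi(H)$ generate
$S(H)$. For $N$, clear denominators for each generator.
\end{proof}

This proves Conjecture 5.2 of \cite{MR}. The argument does not show in which
modules the generators outside $\Pi(H)$ are to be found. Since subalgebras come
in continuous families, it leaves open the possibility that ever larger modules
are needed as $\hal$ varies. The next section provides the means to exclude
this.

\section{Induced representations}
\label{sec:induced}
For algebraic groups $H\subset Q$ and an $H$-module $E$, let $\Ind_H^QE$ be the
space of regular maps $f:Q\to E$ with $f(qh)=h^{-1}f(q)$. It is the space of
regular sections of the bundle $Q\times_HE$ over $Q/H$, and it is a union of
finite-dimensional $Q$-modules.

Fix a homomorphism $d:X(H)\to\ZZ$. Define the degree and the slope of a
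non-zero $H$-module by
\[
\deg E=d(\det E),\qquad \mu(E)=\deg E/\dim E .
\]
The degree is additive in exact sequences. Let $\mumax(E)$ be the largest slope
of a non-zero submodule, and call $E$ semistable if $\mumax(E)=\mu(E)$. The
following is the analogue of the tensor product theorem of \cite{RR}.

\begin{lemma}
\label{lem:tensor}
$\mumax(E_1\otimes E_2)\leq\mumax(E_1)+\mumax(E_2)$.
\end{lemma}
\begin{proof}
Repeatedly factoring out a submodule of maximal slope gives a filtration of
$E_i$ whose quotients are semistable of slope at most $\mumax(E_i)$. The value
of $\mumax$ on a filtered module is at most its largest value on the quotients.
One may therefore assume that $E_1$ and $E_2$ are semistable.

Let $H'\subset\SL(E_1)\times\SL(E_2)$ be the connected subgroup with the same
image as $H$ in $\mathrm{PGL}(E_1)\times\mathrm{PGL}(E_2)$. Taking traceless
parts maps $\Lie H$ onto $\Lie H'$. Put $\delta_i=(\det E_i)/\dim E_i$, an
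element of $X(H)\otimes\QQ\subset(\Lie H)^*$. The elements of $\Pi(H')$ pull
back to the forms
\[
\det F'-(\dim F')\,\delta_i,\qquad F'\subset E_i\text{ an $H$-submodule},
\]
and $d$ is non-positive on these by semistability. If $F\subset E_1\otimes E_2$
is a submodule of dimension $k>0$, then $\bigwedge^kF$ is an $H'$-stable line,
whose weight pulls back to $\det F-k(\delta_1+\delta_2)$. Proposition
\ref{prop:cone}, applied to $H'$, gives
$\deg F\leq k\,(\mu(E_1)+\mu(E_2))$.
\end{proof}

\begin{definition}
Call $d$ \emph{admissible} if $d\leq0$ on $S(H)$. A \emph{null line} is an
$H$-stable line of degree zero in a $G$-module. The \emph{$d$-hull} of $H$ is
the identity component of the common stabilizer in $G$ of all null lines.
\end{definition}

The $d$-hull contains $H$. It is a variant of the observable hull \cite{Gr}, in
which null lines take the place of fixed vectors.

\begin{theorem}
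\label{thm:bound}
Let $d$ be admissible, let $Q$ be the $d$-hull of $H$, and put $n=\dim Q/H$. If
$E$ is a non-zero $H$-module and $c\in\NN$ satisfies $\mumax(E)\leq c$, then
\[
\dim\Ind_H^QE\leq 2\binom{2nc+n}{n}\dim E .
\]
\end{theorem}

The proof needs a lemma, which uses the following theorem of
Bia{\l}ynicki-Birula, Hochschild, and Mostow \cite{BHM}, \cite[\S2]{Gr}. Let
$K$ be the stabilizer of a vector in a module over an algebraic group $G'$, or
the identity component of such a stabilizer. Then every $K$-module is a
$K$-submodule of a $G'$-module.

\begin{lemma}
\label{lem:hull}
Let $d$ be admissible, let $Q$ be the $d$-hull of $H$, and put $\qal=\Lie Q$.
\begin{enumerate}
\item[(a)] Every $Q$-module has degree zero as an $H$-module.
\item[(b)] Every non-zero quotient of the $H$-module $\qal/\Lie H$ has positive
degree.
\end{enumerate}
\end{lemma}
\begin{proof}
By the descending chain condition, finitely many null lines suffice to define
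the common stabilizer. Their tensor product is a null line $\ell$ in a
$G$-module $V$, and $Q$ is the identity component of the stabilizer of $\ell$.
Let $\psi\in X(Q)$ be the weight of $\ell$, and let $\CC^*$ act on $V$ by
scalars. The map $q\mapsto(q,\psi(q)^{-1})$ identifies $Q$ with the identity
component of the stabilizer in $G\times\CC^*$ of a non-zero vector of $\ell$.
By the theorem just quoted, any $Q$-module $U$ embeds in a finite sum
$\bigoplus_kV_k\otimes\CC_{-k\psi}$, where the $V_k$ are $G$-modules. So for
large $m$, the $Q$-module $U\otimes\ell^{\otimes m}$ embeds in the $G$-module
$\bigoplus_kV_k\otimes V^{\otimes(m-k)}$.

Consequently an $H$-stable line in a $Q$-module has degree at most zero, and it
is $Q$-stable if the degree is zero. Applying this to $\det U$ and to its dual
proves (a). Applying it to exterior powers shows that an $H$-submodule of a
$Q$-module has degree at most zero, and is $Q$-stable in case of equality.

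Now let $\Lie H\subset\mal\subsetneq\qal$ be an $H$-submodule. Then
$\deg(\qal/\mal)=-\deg\mal\geq0$. Suppose that equality holds, so that $\mal$
is $Q$-stable, and hence an ideal. The $Q$-conjugates of $H$ generate a closed,
connected, normal subgroup $K$, whose Lie algebra is generated by the
conjugates of $\Lie H$ \cite[\S\S2.2, 7]{Borel}. Thus $\Lie K\subset\mal$ and
$K\neq Q$. Choose a non-trivial $Q/K$-module $U$. Every line in $U\oplus\CC$ is
fixed pointwise by $H$, and is therefore $Q$-stable. So $Q$ acts on
$U\oplus\CC$ by scalars, and hence trivially. This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The case $n=0$ is clear, so let $n\geq 1$. Let $\Omega=(\qal/\Lie H)^*$ be the
cotangent space of $Q/H$ at the basepoint. By Lemma \ref{lem:hull}(b), its
non-zero submodules have degree at most $-1$, so $\mumax(\Omega)\leq-1/n$.
Since $\Sym^j\Omega\subset\Omega^{\otimes j}$, Lemma \ref{lem:tensor} gives
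\[
\mumax(E\otimes\Sym^j\Omega)\leq c-j/n .
\]

Let $U\subset\Ind_H^QE$ be a finite-dimensional $Q$-submodule. Let $U_j$ be the
$H$-submodule of sections in $U$ that vanish to order at least $j$ at the
basepoint. As $Q/H$ is smooth and irreducible, $U_j=0$ for large $j$. Taking
leading terms embeds $U_j/U_{j+1}$ in $E\otimes\Sym^j\Omega$. Put
$u_j=\dim U_j/U_{j+1}$. By Lemma \ref{lem:hull}(a),
\[
0=\deg U=\sum_j\deg(U_j/U_{j+1})\leq\sum_ju_j\,(c-j/n).
\]
Hence
\[
(2nc+1)\sum_{j>2nc}u_j\leq\sum_jju_j\leq nc\dim U ,
\]
so the indices $j>2nc$ account for at most half of $\dim U$. Therefore
\[
\tfrac12\dim U\leq\sum_{j\leq2nc}\dim(E\otimes\Sym^j\Omega)
=\binom{2nc+n}{n}\dim E .
\]
Since $U$ was arbitrary, the theorem follows.
\end{proof}

\begin{theorem}
\label{thm:epi}
Let $Q$ be any connected algebraic group, and let $H$ be a closed subgroup, not
necessarily connected, with $\CC[Q]^H=\CC$. Then $\Ind_H^QE$ is
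finite-dimensional for every finite-dimensional $H$-module $E$.
\end{theorem}
\begin{proof}
The domain $\CC[Q]^{H^\circ}$ is integral over $\CC[Q]^H$, and so equals $\CC$.
Also $\Ind_H^QE\subset\Ind_{H^\circ}^QE$. One may therefore assume that $H$ is
connected. By considering matrix coefficients one sees that every $H$-fixed
vector in a $Q$-module is $Q$-fixed.

Start with a faithful $Q$-module. Add the lines $\CC_{\nu}$ and $\CC_{-\nu}$
for $\nu$ in a basis of $X(Q)$, and one more line to make the determinant
trivial. This embeds $Q$ in a special linear group $G$ in such a way that
$S(Q)=X(Q)$. Let $C$ be the rational polyhedral cone spanned by $\Pi(H)$.
Choose $d$ to be zero on $C\cap(-C)$ and negative on the rest of $C$. It is
admissible by Proposition \ref{prop:cone}. In view of Theorem \ref{thm:bound},
it suffices to show that $Q$ is the $d$-hull of $H$.

Let $\ell$ be a null line, of weight $\chi$. Then $-\chi\in C$, so for some
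$m\geq1$ there is an $H$-stable line $\ell'$ of weight $-m\chi$ in a
$G$-module. The line $\ell^{\otimes m}\otimes\ell'$ is fixed pointwise by $H$,
and hence by $Q$. So $Q$ stabilizes $\ell$, and $Q$ lies in the $d$-hull.
Conversely, by Chevalley's theorem \cite[\S5.1]{Borel}, $Q$ is the stabilizer
of a line in a $G$-module. If $\nu$ is the weight of this line, then both
$\nu|_H$ and $-\nu|_H$ belong to $S(H)$. The line is therefore null, and the
$d$-hull lies in $Q$.
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
Let $\gal$ be semisimple, and let $\cF_\chi$ be the sum of all
finite-dimensional submodules of $\cO_\chi$. If $\cF_0$ consists of the
constants, then every $\cF_\chi$ is finite-dimensional. Otherwise every
non-zero $\cF_\chi$ is infinite-dimensional.
\end{corollary}
\begin{proof}
By the minimality of $H$, a character of $H$ is determined by its differential
on $\hal$. If $\cF_\chi\neq0$, then $\chi\in S(H)$, and Proposition
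\ref{prop:frobenius} and the Peter--Weyl theorem give
\[
\cF_\chi\cong\bigoplus_{W\text{ irreducible}}W^*\otimes W^\chi
\cong\Ind_H^G\CC_{-\chi}.
\]
In particular $\cF_0\cong\CC[G]^H$, and the first assertion follows from
Theorem \ref{thm:epi}. For the second, note that
$\cF_0\cdot\cF_\chi\subset\cF_\chi$, and that the powers of a non-constant
function are linearly independent.
\end{proof}

\section{Examples}
\label{sec:examples}
\begin{example}
\label{ex:three}
Let $\gal=\fsl_2\oplus\fsl_2$, with standard bases $e_i,h_i,f_i$. Let $\hal$ be
spanned by $e_1$, $e_2$, and $h_1+rh_2$, where $r\neq0$. Label a character by
its value on the last element. The eigenvectors of $\hal$ in an irreducible
module are the highest weight vectors, so $\Lambda=\NN+\NN r$. If $r$ is
positive and irrational, then $\Lambda$ is discrete, although the group it
generates is dense in $\RR$. Thus quantization cannot be decided from that
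group. If $r$ is negative and irrational, then quantization fails, on a local
homogeneous space of dimension three.

The three-dimensional Example 4.1 of \cite{MR} is of a different kind. There
$\gal=\fgl_2$ and $\hal\cap[\gal,\gal]=0$, so $\Lambda=\{0\}$ by Proposition
\ref{prop:reduction}. The non-discrete set exhibited there lies in
$\rH^1(\gal;\cO)$, and becomes a single point in $\rH^1(\gal;\cO/\CC)$.
\end{example}

The next two constructions take place in $\gal=\fsl(E\oplus\CC)$. The
stabilizer of $E$ is $\fgl(E)\ltimes\ual$, where $\ual=\Hom(\CC,E)$ and where
$\fgl(E)$ acts on the summand $\CC$ by minus the trace. By highest weight
theory, the spaces of $\ual$-invariants in the irreducible $\gal$-modules are
exactly the irreducible $\fgl(E)$-summands of the tensor powers
$E^{\otimes k}$, $k\geq0$. Hence, for a subalgebra $\aal\subset\fgl(E)$ and
$\hal=\aal\ltimes\ual$,
\begin{equation}
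\label{eq:tensorpowers}
\Lambda=\{\text{weights of $\aal$-eigenvectors in }E^{\otimes k},\ k\geq0\}.
\end{equation}

\begin{example}
\label{ex:conics}
Take $E=\CC^3$ and $\aal=\CC\,\mathrm{id}\oplus\mathfrak{so}_3$. The
homogeneous space is the space of smooth conics in $\mathbb P^3$. Label a
character by its value on $\mathrm{id}$. There is a non-zero
$\mathfrak{so}_3$-invariant in $E^{\otimes k}$ for $k=2,3$, but not for $k=1$.
So $\Lambda=\{0,2,3,4,\ldots\}$, whereas $\Pi(H)=\{3\}$. The primitive element
$2$ occurs in $\Sym^2\CC^4$, but in no fundamental module.
\end{example}

\begin{theorem}
\label{thm:converse}
Let $m\geq1$, and let $\Sigma\subset\CC^m$ be a finitely generated semigroup
containing $0$. There is a closed, connected, solvable, complex Lie subgroup of
a special linear group for which a linear isomorphism
$\rH^1(\gal;\cO/\CC)\cong\CC^m$ carries $\Lambda$ onto $\Sigma$.
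\end{theorem}
\begin{proof}
Regard $\CC^m$ as the dual of an abelian Lie algebra $\aal$. On a space
$E_1=\aal\oplus\CC e\oplus\CC^t$, let $\nu(a)$ be the operator that sends $e$
to $a\in\aal$ and kills the other two summands. If $\Sigma=\{0\}$, take the
unipotent subgroup $\exp\nu(\aal)\subset\SL(E_1)$.

Otherwise write $\Sigma=\NN\{\lambda_1,\ldots,\lambda_k\}$ with all
$\lambda_i\neq0$. Let $a\in\aal$ act on $E=E_1\oplus\CC^{k-1}$ by
$\lambda_1(a)+\nu(a)$ on $E_1$, and by $\lambda_2(a),\ldots,\lambda_k(a)$ on
the remaining lines. Put $\hal=\aal\ltimes\ual$. The generalized weights of
$\aal$ on $\ual$ are
\[
\lambda_i+(m+1+t)\lambda_1+\lambda_2+\cdots+\lambda_k,\qquad 1\leq i\leq k .
\]
Choose $t$ so that none of them is zero. Then $[\hal,\hal]=\ual$, and since
$\gal$ is semisimple, $\rH^1(\gal;\cO/\CC)=\rH^1(\hal;\CC)=\aal^*$. Each
$\lambda_i$ is the weight of an eigenvector in $E$, and all generalized weights
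of the tensor powers of $E$ lie in $\Sigma$. So $\Lambda=\Sigma$ by
\eqref{eq:tensorpowers}.

Finally, $\exp a$ sends $e$ to $\exp(\lambda_1(a))\,(e+a)$. If a sequence
$\exp a_j$ converges in $\mathrm{GL}(E)$, then the eigenvalues
$\exp(\lambda_1(a_j))$ have a non-zero limit, and so $a_j$ converges. Thus
$\exp\aal$ is closed, and so is $\exp\aal\ltimes\exp\ual$.
\end{proof}

\section{The general case}
\label{sec:general}
The main result is the following.

\begin{theorem}
\label{thm:main}
For every simply connected semisimple group $G$ there is a finite-dimensional
$G$-module $W$ such that
\[
S(H)=\NN\,S(H,W)
\]
for all connected algebraic subgroups $H\subset G$.

Consequently, for every finite-dimensional complex Lie algebra $\gal$ there is
a number $B$, depending only on $\gal/\ral$, with the following property. For
every subalgebra $\hal$, the semigroup $\Lambda$ is generated by at most $B$
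classes, each of which admits a non-zero invariant subspace of dimension at
most $B$.
\end{theorem}

Two lemmas precede the proof. The first reduces the problem to finitely many
maximal tori. The second places small modules over an arbitrary connected
subgroup inside one fixed $G$-module.

\begin{lemma}
\label{lem:tori}
There is a finite set of tori in $G$ with the following property. Every
connected algebraic subgroup $H$ lies, after conjugation, in a connected
algebraic subgroup $H'$ that has one of these as a maximal torus and satisfies
$S(H,W)=S(H',W)|_H$ for every $G$-module $W$.
\end{lemma}
\begin{proof}
Let $H_0$ be the product of the derived group and the unipotent radical of $H$.
It is connected and has no non-trivial characters, and $H=T_HH_0$ for a maximal
torus $T_H$ of $H$. Let $T'\supset T_H$ be a maximal torus of the normalizer
$N_G(H_0)$, and put $H'=T'H_0$. The sets $S(H,W)$ and $S(H',W)$ consist of the
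weights of $T_H$ and of $T'$, respectively, on $W^{H_0}$. So the first is the
restriction of the second.

Conjugate $T'$ into a fixed maximal torus $T$ of $G$. By maximality, $T'$ is
the identity component of $T\cap N_G(H_0)$. This intersection is the stabilizer
in $T$ of the line $\bigwedge^k\Lie H_0\subset\bigwedge^k\Lie G$, where
$k=\dim H_0$. The stabilizer depends only on the set of $T$-weights occurring
in a generator of the line, and there are finitely many such sets.
\end{proof}

\begin{lemma}
\label{lem:embedding}
For every $D\geq1$ there is a $G$-module $W_D$ such that the following hold for
every connected algebraic subgroup $Q\subset G$.
\begin{enumerate}
\item[(a)] If $E$ is an irreducible $Q$-module of dimension at most $D$, then
$E\otimes\CC_\nu$ embeds in $W_D$ for some $\nu\in X(Q)$.
\item[(b)] The set $S(Q,W_D)$ generates $X(Q)$ as a group.
\end{enumerate}
\end{lemma}
\begin{proof}
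Two known facts about a connected reductive group will be used. A connected
subgroup that is not reductive lies in a proper parabolic subgroup \cite{BT}.
There are only finitely many conjugacy classes of connected semisimple
subgroups \cite{Rich}.

Let $P$ be minimal among the parabolic subgroups containing $Q$, with $P=G$
allowed. Let $P_u$ be its unipotent radical, let $L=P/P_u$, and let $Z$ be the
connected center of $L$. The image $M$ of $Q$ in $L$ lies in no proper
parabolic subgroup of $L$, and so is reductive. Its connected center lies in
$Z$, because the centralizer of a non-central torus is contained in a proper
parabolic subgroup. Hence $M^+=ZM$ equals $Z[M,M]$. Up to conjugacy there are
thus finitely many pairs $(P,M^+)$. It suffices to construct a module for each
pair and take the direct sum.

Let $E$ be an irreducible $M^+$-module. Since $M^+$ is reductive, $E$ occurs in
an irreducible $L$-module, say of highest weight $\lambda$. Let
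$\theta\in X(L)$ be a large multiple of the sum of the $\varpi_{P'}$ with
$P'\supset P$. Then $\theta$ and $\lambda+\theta$ are dominant for $G$. Let
$W(E)$ be the sum of the irreducible $G$-modules with these two highest
weights. The $P_u$-invariants of an irreducible $G$-module form the irreducible
$L$-module with the same highest weight. So $W(E)^{P_u}$ contains both
$\CC_\theta$ and $E\otimes\CC_\theta$ as $M^+$-submodules.

Up to twisting by characters, $M^+$ has finitely many irreducible modules of
dimension at most $D$, since such a module is determined up to a twist by its
restriction to the derived group. Take the sum of the $W(E)$, where $E$ runs
over representatives of these modules and over a basis of $X(M^+)$.

To verify (a) and (b), note that the kernel of $Q\to M$ is unipotent and
normal, so every irreducible $Q$-module factors through $M$. The central
subgroup $Z\cap M$ acts on it by a character, which extends to the torus $Z$.
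The module therefore extends to $M^+$, and (a) follows. In particular
$X(M^+)\to X(Q)$ is onto. By construction, the image of each basis element of
$X(M^+)$ is a difference of two elements of $S(Q,W_D)$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion follows from the first and Proposition
\ref{prop:reduction}: include the trivial module in $W$, and take $B=\dim W$.

Choose $G$-modules $V_1\subset V_2\subset\cdots$ such that every irreducible
module occurs in one of them. If the first assertion is false, then there are
connected subgroups $H_k$ and characters
\begin{equation}
\label{eq:bad}
\chi_k\in S(H_k)\setminus\NN\,S(H_k,V_k).
\end{equation}
By Lemma \ref{lem:tori}, after enlarging and conjugating the $H_k$ and passing
to a subsequence, one may assume that they have a common maximal torus $A$.
Regard every $X(H_k)$ as a subgroup of $X=X(A)$. The sets $\Pi(H_k)$ consist of
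$A$-weights of the fundamental modules, so one may also assume that they all
equal one set $\Pi$. Let $C\subset X\otimes\QQ$ be the cone spanned by $\Pi$.
By Proposition \ref{prop:cone}, $C$ contains every $S(H_k)$.

\emph{Step 1: choice of a face of $C$.}
Write $\chi_k$ as a non-negative rational combination of $\Pi$, and take
integer parts of the coefficients. The remainders lie in a finite subset of
$X$. Along a subsequence the remainder is constant, and each integer part is
either constant or tends to infinity. Thus
\[
\chi_k=\chi_*+\sum_{\pi\in\Pi_\infty}n_{k,\pi}\,\pi,\qquad
n_{k,\pi}\to\infty,
\]
for a fixed $\chi_*\in X$ and a fixed, possibly empty, subset
$\Pi_\infty\subset\Pi$. Let $\sigma$ be the sum of the elements of
$\Pi_\infty$. Let $C_0$ be the face of $C$ that contains $\sigma$ in its
relative interior, and put $\Pi_0=\Pi\cap C_0$. Then $\Pi_0$ spans the cone
$C_0$ and contains $\Pi_\infty$. Moreover, some positive multiple of $\sigma$
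is a combination of all the elements of $\Pi_0$ with strictly positive integer
coefficients. This has the following consequence:
\begin{equation}
\label{eq:absorb}
\text{if }\chi'\in\chi_*+\ZZ\Pi_0,\text{ then }
\chi_k-\chi'\in\NN\Pi_0\text{ for all large }k .
\end{equation}
Indeed, $\chi_*-\chi'+t\sigma\in\NN\Pi_0$ for some $t\in\NN$, and
$\chi_k-\chi_*-t\sigma\in\NN\Pi_\infty$ for large $k$.

\emph{Step 2: a bound on dimensions.}
Choose $d:X\to\ZZ$ to be zero on $C_0$ and negative on $C\setminus C_0$. It is
admissible for every $H_k$, and $c=-d(\chi_k)=-d(\chi_*)$ is a natural number
independent of $k$. Let $Q_k$ be the $d$-hull of $H_k$. Take an
$H_k$-eigenvector of weight $\chi_k$ in a $G$-module, and let $E_k$ be an
irreducible quotient of the $Q_k$-module that it generates. Its image
$v_k\in E_k$ is non-zero. Sending $\alpha$ to the function
$q\mapsto\alpha(qv_k)$ embeds $E_k^*$ in $\Ind_{H_k}^{Q_k}\CC_{-\chi_k}$. Since
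$\CC_{-\chi_k}$ has degree $c$, Theorem \ref{thm:bound} gives
\[
\dim E_k\leq D,\qquad\text{where } D=2\binom{2gc+g}{g},\quad g=\dim G .
\]
Let $Y_k$ be the image of $X(Q_k)$ in $X$. By Lemma \ref{lem:embedding}(a),
there is a $\nu_k\in Y_k$ such that $\chi_k+\nu_k\in S(H_k,W_D)$.

\emph{Step 3: removal of the twist.}
By Lemma \ref{lem:embedding}(b), the group $Y_k$ is generated by a subset $R_k$
of $S(H_k,W_D)$. By Lemma \ref{lem:hull}(a), $d$ vanishes on $Y_k$, and so
$R_k\subset C_0$. Thus $Y_k$ maps to the finite group
$(X\cap\QQ\Pi_0)/\ZZ\Pi_0$, whose order $e$ does not depend on $k$. In a finite
abelian group of order $e$, every element of the subgroup generated by a set is
a sum of fewer than $e$ elements of that set. Hence there are
$b_1,\ldots,b_j\in R_k$, with $0\leq j<e$, such that
$\nu_k+b_1+\cdots+b_j\in\ZZ\Pi_0$. The character
\[
\chi_k'=\chi_k+\nu_k+b_1+\cdots+b_j
\]
lies in $\chi_*+\ZZ\Pi_0$. It also lies in $S(H_k,W')$, where
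$W'=\bigoplus_{i=1}^eW_D^{\otimes i}$.

The module $W'$ is independent of $k$, and has finitely many $A$-weights. Along
a further subsequence, $\chi_k'$ is therefore a constant $\chi'$. For large
$k$, the module $V_k$ contains the fundamental modules and all irreducible
constituents of $W'$, so $S(H_k,V_k)$ contains $\Pi$ and $\chi'$. By
\eqref{eq:absorb}, $\chi_k\in\NN\,S(H_k,V_k)$ for large $k$. This contradicts
\eqref{eq:bad}.
\end{proof}

A primitive element of $\Lambda$, that is, a non-zero element that is not a sum
of two non-zero elements, belongs to every generating set. So for every $\hal$
the primitive elements are among the classes of the $\hal$-eigenvectors in the
one module $W$. The proof does not produce $W$ explicitly. Example
\ref{ex:conics} shows that the sum of the fundamental modules is not always
enough.

It remains to decide when $\Lambda$ is discrete. Put $\Phi=\rho(\Pi(H))$. This
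finite set can be read off from the Lie algebras. One lists the subalgebras
$\pal\supset\hal+\ral$ such that $\pal/\ral$ is a maximal parabolic subalgebra
of $\gal/\ral$, and restricts the fundamental weight of each to
$\hal\cap[\gal,\gal]$. Let $\Phi_0\subset\Phi$ be the set of elements that have
a non-zero coefficient in some relation
\[
\sum_{\phi\in\Phi}c_\phi\,\phi=0,\qquad c_\phi\in\RR,\quad c_\phi\geq0 .
\]

\begin{theorem}
\label{thm:criterion}
For any finite-dimensional complex Lie algebra $\gal$ and any subalgebra
$\hal$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every bounded subset of $\Lambda$ is finite.
\item[(b)] Quantization of cohomology holds.
\item[(c)] $\Lambda$ has at least one isolated point.
\item[(d)] $\dim_\QQ\QQ\Phi_0=\dim_\RR\RR\Phi_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) because $0\in\Lambda$.

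Assume (d). By Corollary \ref{cor:fg}, $N\cdot\Lambda\subset\NN\Phi$ for some
$N\geq1$, so it suffices to prove (a) for $\NN\Phi$. The set $\Phi_0$ consists
of the elements of $\Phi$ that lie in the largest linear subspace of the real
cone spanned by $\Phi$. Hence there is a real linear form that vanishes on
$\Phi_0$ and is positive on $\Phi\setminus\Phi_0$. On a bounded subset of
$\NN\Phi$ this form is bounded, and so are the coefficients of the elements of
$\Phi\setminus\Phi_0$. The subset therefore lies in finitely many translates of
$\ZZ\Phi_0$. By (d), a basis of the free abelian group $\ZZ\Phi_0$ is linearly
independent over $\RR$. So this group is a lattice in its real span, and (a)
follows.

Now assume that (d) fails. Let $K\subset\RR^{\Phi_0}$ be the space of real
linear relations among the elements of $\Phi_0$, and let $K'$ be the real span
of the rational relations. Then $K'\neq K$. By the definition of $\Phi_0$, the
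vectors with all entries positive form a non-empty open subset of $K$. Choose
such a vector $c$ outside $K'$. By Dirichlet's approximation theorem, there are
integers $q_k\geq1$ and vectors $n_k\in\ZZ^{\Phi_0}$ with $n_k-q_kc\to0$. For
large $k$ the entries of $n_k$ are positive. Also $n_k\notin K'$ for large $k$,
because $q_kc$ is at least as far from $K'$ as $c$ is. The classes
\[
\lambda_k=\sum_{\phi\in\Phi_0}n_{k,\phi}\,\phi
=\sum_{\phi\in\Phi_0}(n_{k,\phi}-q_kc_\phi)\,\phi
\]
are then non-zero elements of $\Lambda$ that tend to zero. Every
$\lambda\in\Lambda$ is the limit of the points
$\lambda+\lambda_k\in\Lambda$, so (c) fails.
\end{proof}

The sufficient conditions in Theorems 5.3 and 5.5 of \cite{MR} make the whole
group $\ZZ\Phi$ discrete, whereas (d) asks this only of $\ZZ\Phi_0$. The
criterion also settles the two $\fsl_5$ families of that paper for all complex
values of their parameter $r$. In Example 4.2 of \cite{MR} one has
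$\Phi=\Phi_0=\{0,\pm1,\pm r,\pm(1+r)\}$, so quantization fails exactly when $r$
is real and irrational. In Example 4.3 of \cite{MR} one has
$\Phi=\{(1,0),(0,1),(r,0),(\mathrm i,\mathrm i)\}$, so it fails exactly when
$r$ is a negative irrational number.

\end{document}
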